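\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathcal E}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\G}{\mathcal G}
\newcommand{\V}{\mathcal V}
\newcommand{\Haus}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Eh}{\E^{\rm heat}}
\newcommand{\En}{\E^{\rm Neu}}
\newcommand{\Es}{\E^{\rm slip}}

\begin{document}

\title[The SSEP with a Rough Slow Membrane]{Hydrodynamic Limit for the SSEP\\ with a Rough Slow Membrane}
\author{Claude}
\date{Autonomous unpublished manuscript}

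\begin{abstract}
We study the symmetric simple exclusion process on the discrete torus of dimension $d\ge2$, with rate $\alpha/N^\beta$ on the bonds crossing the boundary of a closed set $\Lambda$. For smooth $\p\Lambda$, Franco and Tavares found a phase transition at $\beta=1$. We remove the smoothness assumption. If $\p\Lambda$ has upper box dimension $D<d$, the hydrodynamic equation is the heat equation for $\beta<d-D$ and has Neumann boundary conditions for $\beta>D-d+2$. Both bounds are optimal for every $D\in(d-1,d)$. For membranes of finite area, including Lipschitz surfaces and rectifiable Jordan curves, we give a necessary and sufficient condition for convergence at $\beta=1$ and identify the Robin coefficient. The condition can fail for a $C^\infty$ membrane. For fractals such as the Koch snowflake there is a single transition, at $\beta=D-d+2$. For certain H\"older graphs the transition splits in two, and a new hydrodynamic equation holds on the whole interval $d-D<\beta<D-d+2$.
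\end{abstract}

\maketitle

\section{Introduction}

Hydrodynamic limits tell us which features of a microscopic dynamics remain visible at large scales, see \cite{kl}. Exclusion processes with slow bonds are a good testing ground for this question: a defect occupying a vanishing fraction of the lattice may either disappear in the limit or turn into a boundary condition. In dimension one this is well understood, see \cite{fl,fgn}.

In dimension $d\geq 2$, slow bonds along a smooth closed surface $\p\Lambda$ were introduced in \cite{fnv}, with rates adapted to the normal vector $\zeta$. Franco and Tavares \cite{ft} gave all crossing bonds the same rate $\alpha/N^\beta$. Their main theorem states that the density follows the heat equation on the torus for $\beta<1$, the heat equation with Neumann conditions on $\p\Lambda$ for $\beta>1$, and, for $\beta=1$, the heat equation with the Robin conditions
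\begin{equation}\label{robin}
\frac{\p\rho^+}{\p\zeta}=\frac{\p\rho^-}{\p\zeta}=\alpha\,(\rho^+-\rho^-)\sum_{j=1}^d|\zeta_j| .
\end{equation}
Smoothness is also assumed in the recent invariance principle \cite{efps} for a walk with a membrane. Rough \emph{outer} boundaries have been treated in \cite{dps}, for Lipschitz domains with slow reservoirs, and in \cite{bc}, for reflected walks. In the continuum, diffusion across fractal interfaces is studied in \cite{bgr,cd}.

Here we ask what becomes of the phase diagram of \cite{ft} when the membrane is not smooth. Suppose that there are about $N^D$ slow bonds. Placed in parallel, they have macroscopic conductance $N^{D-d+2-\beta}$. Placed in series along the lattice lines, they have macroscopic resistance $N^{D-d+\beta}$. This suggests two critical exponents, $d-D$ and $D-d+2$, which coincide only when $D=d-1$. We prove that, for any membrane, all transitions take place in the window
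\begin{equation}\label{window}
d-D\;\le\;\beta\;\le\;D-d+2,
\end{equation}
and that this window cannot be reduced (Theorem~\ref{t1}).

For membranes of finite area the window is the point $\beta=1$. There the limit exists if and only if the empirical measure of the slow bonds converges, and the limiting measure is the Robin coefficient (Theorem~\ref{t2}). We recover \eqref{robin} at almost every point where no coordinate of $\zeta$ vanishes. Some restriction is needed, because there is a $C^\infty$ membrane with no hydrodynamic limit at $\beta=1$. So Theorem~\ref{t2} also corrects the critical case of \cite{ft}. The step that fails for this membrane is the bound $O(N^{d-2})$, in \cite[Section 6.2]{ft}, on the number of sites lying between two collinear slow bonds.

For $D>d-1$, the dimension does not determine what happens inside \eqref{window}. For regular fractals that are accessible from both sides there is one transition, at the right endpoint (Theorem~\ref{t3}). For instance, the critical exponent of the Koch snowflake is $\log4/\log3$. One might expect every membrane to have a single critical exponent, separating the heat equation from the Neumann problem. This is false: we exhibit H\"older graphs with a transition at each endpoint of \eqref{window} and a third equation in between (Theorem~\ref{t4}).

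Some of the tools are borrowed. The reduction of the hydrodynamic limit to a one-particle problem is known, see \cite{fag} and, in terms of $\Gamma$-convergence, \cite{jara}. Proposition~\ref{probin} adapts the oscillating test functions of \cite{cm}, and measures appear as transmission coefficients in \cite{dfz}. The cascade in Lemma~\ref{stair} and the exponent $2/3$ appear in Tecu's work \cite{tecu} on Sobolev removability of graphs, which follows ideas of Kaufman; see also \cite{dm,liu}. What we add to that construction is its cost on the lattice and the fact that it generates the whole energy space.

Section~\ref{s2} contains the definitions and the statements, and Section~\ref{s3} reduces them to the study of quadratic forms. Section~\ref{s4} provides a replacement lemma and an energy estimate, which are used in Section~\ref{s5} to characterize the limit points. Section~\ref{s6} deals with the H\"older graphs and Section~\ref{s7} with uniqueness of weak solutions. The results we quote are stated in the Appendix.

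\section{Definitions and Results}\label{s2}

Let $d\ge2$, and regard the discrete torus as the subset $N^{-1}\mathbb Z^d/\mathbb Z^d$ of $\T^d$. Throughout, $\Lambda\subset\T^d$ is a closed set whose boundary has zero Lebesgue measure. Write $\Omega_-$ for its interior, $\Omega_+$ for its complement and $\Omega=\Omega_-\cup\Omega_+$.

A bond $e=\{x,x+e_j/N\}$ is \emph{slow} if exactly one of its endpoints is in $\Lambda$, and \emph{fast} otherwise. Let $\B_N$ be the set of slow bonds, $n_N$ its cardinality and $\delta_e$ the Dirac mass at the midpoint of $e$. Fix $\alpha>0$ and $\beta\in[0,\infty]$. Put $\xi_e=\alpha N^{-\beta}$ on slow bonds and $\xi_e=1$ on fast bonds. The exclusion process $\eta_t$ has generator
\[
F\;\mapsto\; N^2\sum_e\xi_e\big[F(\eta^e)-F(\eta)\big],
\]
where $\eta^e$ is $\eta$ with the occupations at the endpoints of $e$ exchanged. Set $\<\pi^N_t,H\>=N^{-d}\sum_x\eta_t(x)H(x)$. The initial laws are \emph{associated} to a measurable profile $\rho_0:\T^d\to[0,1]$ if $\<\pi^N_0,H\>\to\<\rho_0,H\>$ in probability for all $H\in C(\T^d)$. Here $\<\cdot,\cdot\>$ and $\|\cdot\|$ refer to $L^2$.

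We describe the hydrodynamic equations through their quadratic forms. A form is equal to $+\infty$ off its domain.

\begin{definition}
Let $\E$ be a closed, densely defined, nonnegative quadratic form on $L^2(\T^d)$, with semigroup $P_t$. The hydrodynamic limit is \emph{governed by} $\E$ if, for every $\rho_0$, all initial laws associated to it, every $t\geq0$ and every $H\in C(\T^d)$,
\[
\<\pi^N_t,H\>\longrightarrow\<P_t\rho_0,H\>\quad\text{in probability}.
\]
\end{definition}

Recall that $\rho_t=P_t\rho_0$ is the unique element of $L^2([0,T];\dom\E)$ such that
\begin{equation}\label{weak}
\<\rho_t,H\>-\<\rho_0,H\>+\int_0^t\E(\rho_s,H)\,ds=0
\end{equation}
for all $t\le T$ and all $H$ in a core of $\E$. As in \cite{ft}, the class $\C$ of test functions consists of all $H=h_1\mathbf 1_\Lambda+h_2\mathbf 1_{\Lambda^\complement}$ with $h_1,h_2\in C^2(\T^d)$.

\begin{definition}
Let $Q(u)=\int_\Omega|\nabla u|^2$. The forms $\Eh$ and $\En$ are given by $Q$ on the domains $H^1(\T^d)$ and $H^1(\Omega)$, respectively. For a finite measure $\mu$ on $\p\Lambda$, the \emph{Robin form} $\E^\mu$ is the closure of
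\[
\C\ni H\;\mapsto\; Q(H)+\int(h_1-h_2)^2\,d\mu .
\]
A \emph{weak solution of the Neumann problem} is a bounded $\rho\in L^2([0,T];H^1(\Omega))$ satisfying \eqref{weak}, with $Q$ in place of $\E$, for all $H\in\C$.
\end{definition}

Whenever $\E^\mu$ appears in a statement, the existence of the closure is part of the assertion. For smooth $\p\Lambda$ and $\mu=\alpha\sum_j|\zeta_j|\,dS$, Green's formula shows that \eqref{weak} is the weak form of the heat equation with the conditions \eqref{robin}. We will use the condition
\begin{equation}\tag{U}\label{U}
\C\text{ is dense in }H^1(\Omega).
\end{equation}
It is equivalent to uniqueness of weak solutions of the Neumann problem (Proposition~\ref{puniq}). It holds if $\Lambda$ is locally the region below a continuous graph, and if $\Lambda$ is bounded by a Jordan curve in $(0,1)^2$ (Theorem~\ref{A3}).

\begin{theorem}[Arbitrary membranes]\label{t1}\
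\begin{enumerate}[(a)]
\item If $N^{\beta-d}n_N\to0$, the hydrodynamic limit is governed by $\Eh$.
\item If $N^{2-d-\beta}n_N\to0$, every subsequence has a further subsequence along which the density converges to a weak solution of the Neumann problem. Under \eqref{U}, the hydrodynamic limit is governed by $\En$.
\item If $N^{2-d-\beta}n_N$ is bounded and \eqref{U} holds, every subsequence has a further subsequence along which the limit is governed by a Robin form.
\end{enumerate}
In particular, if $\p\Lambda$ has upper box dimension $D$, then {\rm(a)} applies for $\beta<d-D$ and {\rm(b)} applies for $\beta>D-d+2$. For every $D\in(d-1,d)$, neither range can be enlarged, even among membranes made of H\"older graphs.
\end{theorem}

We say that the membrane has \emph{finite area} if its Minkowski content is finite and equal to the perimeter of $\Lambda$:
\begin{equation}\tag{A}\label{A}
\lim_{r\to0}\frac{|\{x:\dist(x,\p\Lambda)<r\}|}{2r}=\operatorname{Per}(\Lambda)<\infty .
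\end{equation}
In this case $S$ denotes the Hausdorff measure $\Haus^{d-1}$ on the reduced boundary $\p^*\Lambda$, and $\zeta$ the exterior unit normal. Lipschitz domains and the regions bounded by rectifiable Jordan curves satisfy both \eqref{A} and \eqref{U}.

\begin{theorem}[Membranes of finite area]\label{t2}
Assume \eqref{A} and \eqref{U}, and let $\sigma_N=N^{1-d}\sum_{e\in\B_N}\delta_e$.
\begin{enumerate}[(a)]
\item The limit is governed by $\Eh$ for $\beta<1$ and by $\En$ for $\beta>1$.
\item Let $\beta=1$. Along any subsequence on which $\sigma_N\to\sigma$ weakly, the limit is governed by $\E^{\alpha\sigma}$. The hydrodynamic limit exists if and only if $\sigma_N$ converges.
\item Every limit point of $\sigma_N$ has the form $a\,dS$, where $\sum_j|\zeta_j|\le a\le C(d)$, and $a=\sum_j|\zeta_j|$ almost everywhere on $\{\zeta_1\cdots\zeta_d\ne0\}$.
\item There is a $C^\infty$ membrane for which $\sigma_N$ does not converge.
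\end{enumerate}
\end{theorem}

Thus the limit is given by \eqref{robin} exactly when $N^{1-d}n_N\to\int\sum_j|\zeta_j|\,dS$. By (c) and Fubini's theorem, this holds for almost every rotation of such a set $\Lambda$ inside a ball of radius less than $1/2$.

\begin{definition}\label{dfrac}
The membrane is a \emph{regular fractal} of dimension $D\in[d-1,d)$ if there is $c>0$ such that, for all $z\in\p\Lambda$ and $0<r<c$:
\begin{enumerate}[(i)]
\item $cr^D\le\Haus^D(\p\Lambda\cap B(z,r))\le r^D/c$;
\item $B(z,r)$ contains balls $A^\pm(z,r)$ of radius $cr$ whose doubles lie in $\Omega_\pm$;
\item any two points on the same side, at distance at least $r$ from $\p\Lambda$ and at most $Mr<c$ from each other, are joined by a curve of length at most $C_Mr$ which keeps distance $r/C_M$ from $\p\Lambda$. Here $C_M$ does not depend on $r$.
\end{enumerate}
\end{definition}

Items (ii) and (iii) are the corkscrew and Harnack chain conditions of \cite{jk}, imposed on both sides. They hold for all quasicircles and they imply \eqref{U}. The Koch snowflake is the standard example of a regular fractal.

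\begin{theorem}[Fractal membranes]\label{t3}
Let $\p\Lambda$ be a regular fractal of dimension $D$, and let $\beta_c=D-d+2$. The limit is governed by $\Eh$ for $\beta<\beta_c$ and by $\En$ for $\beta>\beta_c$. For $\beta=\beta_c$, every subsequence has a further subsequence along which the limit is governed by some $\E^\mu$ with
\[
C^{-1}\alpha\,\Haus^D|_{\p\Lambda}\le\mu\le C\alpha\,\Haus^D|_{\p\Lambda},\qquad C=C(\Lambda).
\]
\end{theorem}

By Theorem~\ref{t2}(d), subsequences cannot be avoided in this generality.

For the last result let $d=2$, with coordinates $(x,y)$, and let $\gamma\in(0,1)$. Take an even integer $L$, large in terms of $\gamma$, and put
\begin{gather*}
(\lambda_n)_{n\geq 1}=L\cdot(1,\;1,2,\;1,2,3,\;1,2,3,4,\;\dots),\\
\ell_n=(\lambda_1\cdots\lambda_n)^{-1},\qquad a_n=\ell_n^\gamma .
\end{gather*}
Define
\begin{equation}\label{graph}
f(x)=\sum_{n\ge1}a_n\dist(x/\ell_n,2\mathbb Z),\qquad \Lambda=\{f(x)-\tfrac12\le y\le f(x)\}.
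\end{equation}
This membrane has box dimension $2-\gamma$, so the window \eqref{window} is $[\gamma,2-\gamma]$. Let $\Es$ be the form $Q$ on the domain
\[
\V=\{u\in H^1(\Omega):\text{ the distribution }\p_yu\text{ on }\T^2\text{ belongs to }L^2(\T^2)\}.
\]
Functions in $\V$ do not jump across the membrane. Along a horizontal line, however, they may vary on the membrane like a devil's staircase, at no cost.

\begin{theorem}[Two phase transitions]\label{t4}
Let $\Lambda$ be given by \eqref{graph}.
\begin{enumerate}[(a)]
\item If $\gamma<2/3$, then $H^1(\T^2)\subsetneq\V\subsetneq H^1(\Omega)$. The limit is governed by $\Eh$ for $\beta<\gamma$, by $\Es$ for $\gamma<\beta<2-\gamma$, and by $\En$ for $\beta>2-\gamma$.
\item If $\gamma\ge2/3$, the limit is governed by $\Eh$ for $\beta<2-\gamma$ and by $\En$ for $\beta>2-\gamma$.
\end{enumerate}
\end{theorem}

The same phase diagram holds for $\Lambda\times\T^{d-2}$, see the end of Section~\ref{s3}. We do not determine the limits at the transition points of Theorem~\ref{t4}.

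\section{Scaling Limit and Structure of the Proof}\label{s3}

We identify a function on the lattice with its extension which is constant on the cubes $x+[0,1/N)^d$. Write $\nabla_eu=u(x+e_j/N)-u(x)$, and let $\nabla^Nu$ be the vector field with components $N\sqrt{\xi_e}\,\nabla_eu$. The energy and the energy measure of $u$ are
\[
\E_N(u)=\|\nabla^Nu\|^2=N^{2-d}\sum_e\xi_e(\nabla_eu)^2,\qquad m_N[u]=N^{2-d}\sum_e\xi_e(\nabla_eu)^2\delta_e .
\]
The form $\E_N$ is that of a single particle, whose semigroup we call $P^N_t$.

A \emph{limit form} is a $\Gamma$-limit $\E$ of $\E_N$ in $L^2(\T^d)$ along a subsequence. This means that $\E(u)\le\liminf\E_N(u_N)$ whenever $u_N\to u$, and that each $u$ has a \emph{recovery sequence} $u_N\to u$ with $\E_N(u_N)\to\E(u)$. By Theorem~\ref{A1}, every subsequence has a further subsequence with a limit form, and this form is closed. Once a limit form is fixed, limits in $N$ are taken along its subsequence, which we refine freely.

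\begin{lemma}\label{basic}
Let $u_N$ have bounded energy, and let $\E$ be a limit form.
\begin{enumerate}[(a)]
\item If $u_N$ is uniformly bounded, it is precompact in $L^2$.
\item If $u_N\to u$ in $L^2$, then $u\in H^1(\Omega)$ and $\nabla^Nu_N\to\mathbf 1_\Omega\nabla u$ weakly in $L^2$. In particular $\E\ge\En$.
\item The set $\G=\{u\in H^1(\Omega):\E(u)=Q(u)\}$ is a closed subspace of $H^1(\Omega)$ which contains $H^1(\T^d)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For large $N$, a given compact subset of $\Omega$ meets no slow bond. Since $|\p\Lambda|=0$, (a) follows from the discrete Rellich theorem and (b) from summation by parts. The set $\G$ is the null space of the nonnegative form $\E-Q$, and it is closed because $\E$ is lower semicontinuous. For $h\in C^2(\T^d)$ we have $\nabla^Nh\to\nabla h$ strongly, as the rates are bounded and $n_N=o(N^d)$. Hence $h\in\G$, which gives (c).
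\end{proof}

\begin{proposition}\label{phydro}
Along a subsequence with limit form $\E$, the hydrodynamic limit is governed by $\E$.
\end{proposition}

\begin{proof}
Let $g_N\to g$ in $L^2$, with $g_N$ uniformly bounded. The resolvent $R_Ng_N$ at parameter one minimizes $\E_N(u)+\|u-g_N\|^2$. It has bounded energy and, by the maximum principle, it is uniformly bounded. By Lemma~\ref{basic}(a) and $\Gamma$-convergence, it converges to the minimizer $Rg$ of $\E(u)+\|u-g\|^2$. Iterating, $R_N^kg_N\to R^kg$ for all $k$. On $[0,\infty)$, the function $\lambda\mapsto e^{-t\lambda}$ is a uniform limit of polynomials in $(1+\lambda)^{-1}$. Therefore
\begin{equation}\label{semi}
P^N_tH\to P_tH\quad\text{in }L^2,\qquad H\in C(\T^d).
\end{equation}
The process $s\mapsto\<\pi^N_s,P^N_{t-s}H\>$ is a martingale on $[0,t]$. Its predictable quadratic variation is at most
\[
N^{-d}\int_0^t\E_N(P^N_sH)\,ds\le N^{-d}\|H\|_\infty^2 .
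\]
So $\<\pi^N_t,H\>-\<\pi^N_0,P^N_tH\>\to0$ in probability. Now $|\<\pi^N_0,u\>|\le\|u\|$ for every lattice function $u$. Using \eqref{semi} and approximating $P_tH$ in $L^2$ by continuous functions, we get $\<\pi^N_0,P^N_tH\>\to\<\rho_0,P_tH\>=\<P_t\rho_0,H\>$ in probability.
\end{proof}

Different closed forms have different semigroups. Hence \emph{the hydrodynamic limit exists if and only if all limit forms coincide}, and it remains to identify them. By Lemma~\ref{basic}(c), a limit form equals $\Eh$ as soon as its domain is contained in $H^1(\T^d)$.

For a product $\Lambda\times\T^{d-2}$, the one-particle semigroup is the tensor product of the planar one with that of a simple random walk. Then \eqref{semi} in the plane gives \eqref{semi} in dimension $d$, with $P_t$ tensored with the heat semigroup. Planar examples therefore carry over to every dimension.

\section{Replacement Lemma and Energy Estimate}\label{s4}

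\subsection{Replacement lemma for membranes of finite area}
Assume \eqref{A}. Each slow bond, seen as a segment, meets $\p\Lambda$, so $n_N=O(N^{d-1})$.

Fix $\kappa\in(0,d^{-1/2}]$ and $\eps>0$, put $\tau=\kappa^2/100$, and let $v$ range over the vectors $\pm e_j$. By \eqref{A} we have $\Haus^{d-1}(\p\Lambda)<\infty$, so almost every line with direction $v$ meets $\p\Lambda$ in a finite set. By Theorem~\ref{A2}(c), for $S$-almost every $z$ with $v\cdot\zeta(z)>0$ we then have $z\pm tv\in\Omega_\pm$ for all small $t>0$. Together with Theorem~\ref{A2}(a,b), this provides $\delta>0$ and a compact set $K\subset\p^*\Lambda$ with the following properties: $S(K^\complement)<\eps$, the Minkowski content of $K$ is $S(K)$, the normal $\zeta$ is continuous on $K$, and
\begin{align}
&|(y-z)\cdot\zeta(z)|\le\tau|y-z|&&\text{if }y,z\in K,\ |y-z|\le3\delta,\label{flat}\\
&z\pm\delta v\in\Omega_\pm&&\text{if }z\in K,\ v\cdot\zeta(z)\ge\kappa.\label{sides}
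\end{align}

Call a site $x$ \emph{near} if $\dist(x,K)\le2/N$, and let $z(x)$ be a closest point of $K$. The direction $v$ is \emph{admissible} for a near site $x$ if $v\cdot\zeta(z(x))\ge\kappa$. There is always such a direction, and to each one we attach the segment $J(x,v)=\{x+tv:|t|\le\delta\}$.

A slow bond is \emph{good} if both its endpoints are near and each segment $J(x,v)$ attached to them contains exactly one slow bond, which leads from $\Lambda$ to $\Lambda^\complement$ in the direction $v$.

\begin{lemma}\label{good}
For large $N$, each point lies on at most $C_\kappa$ segments, and all but $C_\kappa\eps N^{d-1}$ slow bonds are good. The constant $C_\kappa$ depends only on $\kappa$ and $d$.
\end{lemma}

\begin{proof}
If $J(x,v)$ meets $J(x',v)$, then \eqref{flat} gives $\kappa|x-x'|\le4/N+\tau(|x-x'|+4/N)$. Hence $|x-x'|\le5/(\kappa N)$, which proves the first claim.

Let $F=\{y\in\p\Lambda:\dist(y,K)>\tau/N\}$ and $s=\tau/(2N)$. The $s$-neighborhoods of $F$ and $K$ are disjoint subsets of the $s$-neighborhood of $\p\Lambda$. By \eqref{A}, the first has volume at most $3s\eps$ for large $N$. So $F$ meets at most $C_\kappa\eps N^{d-1}$ lattice cubes, and therefore at most $C_\kappa\eps N^{d-1}$ bonds and segments. A slow bond which misses $F$ has near endpoints.

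It remains to examine a segment $J(x,v)$ which misses $F$. Let $z=z(x)$ and define $t_0$ by $(x+t_0v-z)\cdot\zeta(z)=0$, so that $|t_0|\le2/(\kappa N)$. If $x+tv\in\p\Lambda$, this point is within $\tau/N$ of $K$, and \eqref{flat} gives
\[
\kappa|t-t_0|\le\frac\tau N+\tau\Big(|t|+\frac3N\Big)\le\tau|t-t_0|+\frac{6\tau}{\kappa N}.
\]
Thus $|t-t_0|<1/(4N)$. By \eqref{sides} and compactness, $x\pm\delta v\in\Omega_\pm$ for large $N$. The segment therefore lies in $\Omega_-$ before an interval of length $1/(2N)$ and in $\Omega_+$ after it. That interval contains at most one site, so there is exactly one slow bond, and it has the required orientation.
\end{proof}

\begin{lemma}[Replacement lemma]\label{repl}
Let $w_N$ be uniformly bounded, with $w_N\to0$ in $L^2$ and $N^{2-d}\sum_{e\notin\B_N}(\nabla_ew_N)^2$ bounded. Then $N^{1-d}\sum_{e\in\B_N}(\nabla_ew_N)^2\to0$.
\end{lemma}

\begin{proof}
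Take $\kappa=d^{-1/2}$ and $0<r<\delta$. If $x$ is an endpoint of a good bond, one half of $J(x,v)$ contains no slow bond. With sums over the first $\lfloor rN\rfloor$ sites and bonds of that half,
\[
w_N(x)^2\le\frac{C}{rN}\sum_y w_N(y)^2+CrN\sum_e(\nabla_ew_N)^2 .
\]
Sum over $x$ and use Lemma~\ref{good}. The quantity in the statement is at most $C(r^{-1}\|w_N\|^2+r+\eps)$. Let $N\to\infty$, then $r\to0$, then $\eps\to0$.
\end{proof}

\subsection{Energy estimate for fractal membranes}
Let $\p\Lambda$ be a regular fractal, and write $u_A$ for the mean of $u$ over $A$. Suppose that $A,A'\subset B(y,Ms)$ are balls on the same side of $\p\Lambda$, whose radii and distances to $\p\Lambda$ are at least $s/M$. Let $s$ be small and $sN$ large. Definition~\ref{dfrac}(iii) joins $A$ to $A'$ by a bounded number of overlapping cubes of size comparable to $s$ which contain no slow bond. The discrete Poincar\'e inequality then gives, with $C$ depending on $M$,
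\begin{equation}\label{chain}
(u_A-u_{A'})^2\le Cs^{2-d}\,m_N[u](B(y,Cs)).
\end{equation}
The next lemma compares opposite sides.

\begin{lemma}\label{resist}
Let $\beta<\infty$. There is $C=C(\Lambda)$ such that, for $z\in\p\Lambda$, $C/N\le r\le1/C$ and every lattice function $u$,
\[
\big(u_{A^+(z,r)}-u_{A^-(z,r)}\big)^2\le C\big(r^{2-d}+\alpha^{-1}N^{\beta-\beta_c}r^{-D}\big)\,m_N[u](B(z,Cr)).
\]
\end{lemma}

\begin{proof}
Write $m=m_N[u]$. Let $y\in\p\Lambda\cap B(z,r)$ and $s_k=2^{-k}r$ for $0\le k\le n$, where $s_nN$ is a large number of order one. On each side, apply \eqref{chain} along the sequence $A^\pm(z,r),A^\pm(y,s_0),\dots,A^\pm(y,s_n)$. The sites of $A^+(y,s_n)$ and $A^-(y,s_n)$ are joined by lattice paths of bounded length, on which $\xi_e^{-1}\le1+N^\beta/\alpha$. Hence
\begin{align*}
|u_{A^+(z,r)}-u_{A^-(z,r)}|\le{}& C\sum_{k=0}^n\big(s_k^{2-d}\,m(B(y,Cs_k))\big)^{1/2}\\
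&+C\big(\alpha^{-1}N^{d-2+\beta}\,m(B(y,Cs_n))\big)^{1/2}.
\end{align*}
Average over $y$ with respect to $\Haus^D$. By Fubini's theorem and Definition~\ref{dfrac}(i), the mean of $m(B(y,Cs))$ is at most $C(s/r)^Dm(B(z,Cr))$. Now use Jensen's inequality. Since $D>d-2$, the resulting geometric sum is dominated by its first term.
\end{proof}

\section{Characterization of limit points}\label{s5}

In this section $\E$ is a limit form, and $\nu_N=\alpha N^{2-d-\beta}\sum_{e\in\B_N}\delta_e$. If $\nu_N$ converges weakly to a finite measure $\nu$, then restricting $H\in\C$ to the lattice gives
\begin{equation}\label{sample}
\E(H)\le\lim_N\E_N(H)=Q(H)+\int(h_1-h_2)^2\,d\nu .
\end{equation}

\subsection{Arbitrary membranes}

\begin{proposition}\label{probin}
Assume \eqref{U} and $\nu_N\to\nu$. Let $\chi_N$ be a recovery sequence for $\mathbf 1_\Lambda$ with values in $[0,1]$, and let $\mu$ be a limit point of $m_N[\chi_N]$. Then $\mu\le\nu$ and $\E=\E^\mu$.
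\end{proposition}

Such a sequence $\chi_N$ exists because truncation lowers the energy. Its energy is bounded, by \eqref{sample}.

\begin{proof}
A sequence $u_N\to u$ of bounded energy is a recovery sequence if and only if
\begin{equation}\label{orth}
\E_N(u_N,v_N)\to0\quad\text{for every sequence $v_N\to0$ of bounded energy}.
\end{equation}
For necessity, expand $\E(u)\le\liminf\E_N(u_N+tv_N)$ for small $t$ of either sign. For sufficiency, take $u_N+v_N$ to be a recovery sequence.

Let $H\in\C$, $h=h_1-h_2$ and $H_N=h_2+h\chi_N$. Denote by a bar the mean over the two endpoints of a bond. The discrete Leibniz rule gives
\[
\E_N(H_N,v_N)=\E_N(\chi_N,hv_N)+\<\nabla^Nh_2+\bar\chi_N\nabla^Nh,\nabla^Nv_N\>-\<\bar v_N\nabla^Nh,\nabla^N\chi_N\>.
\]
The first term tends to zero by \eqref{orth}, and the third because $v_N\to0$ in $L^2$. In the second, the left factor converges strongly to $\mathbf 1_\Omega\nabla H$ and the right factor converges weakly to zero. So $H_N$ is a recovery sequence for $H$. Since $\nabla^N\chi_N\to0$ weakly by Lemma~\ref{basic}(b),
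\[
\E(H)=\lim_N\|\nabla^Nh_2+\bar\chi_N\nabla^Nh+\bar h\nabla^N\chi_N\|^2=Q(H)+\int h^2\,d\mu .
\]
Comparison with \eqref{sample} gives $\mu\le\nu$.

It remains to see that $\C$ is a core, and weak density in the Hilbert space $\dom\E$ suffices. Truncation lowers $\E$, so bounded functions are weakly dense. Let $u\in\dom\E$ be bounded, and use \eqref{U} to choose $H_k\in\C$ converging to $u$ in $H^1(\Omega)$. Compose $H_k$ with a smooth compactly supported function equal to the identity on the range of $u$. The resulting elements of $\C$ converge to $u$ in $L^2$ and, by \eqref{sample}, are bounded in $\dom\E$. They therefore converge weakly in $\dom\E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
(a) Let $u_N\to u$ have bounded energy. The part of the discrete gradient $N\nabla_eu_N$ carried by the fast bonds is bounded in $L^2$. The $L^1$ norm of the other part is
\[
N^{1-d}\sum_{e\in\B_N}|\nabla_eu_N|\le\big(\alpha^{-1}N^{\beta-d}n_N\,\E_N(u_N)\big)^{1/2}\to0 .
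\]
Hence $u\in H^1(\T^d)$, and $\E=\Eh$.

(b) Here $\nu=0$, so $\C\subset\G$ by \eqref{sample}. The Cauchy--Schwarz inequality for $\E-Q$ gives $\E(u,H)=Q(u,H)$ for $u\in\dom\E$ and $H\in\C$. Thus $P_t\rho_0$, which takes values in $[0,1]$, is a weak solution of the Neumann problem. Under \eqref{U} we get $\G=H^1(\Omega)$, that is, $\E=\En$.

Item (c) follows from Proposition~\ref{probin}. If $\p\Lambda$ has upper box dimension $D$, then $n_N\le N^{D+o(1)}$, which gives the stated ranges of $\beta$. Their optimality is proved in Subsection~\ref{sopt}.
\end{proof}

\subsection{Membranes of finite area}

\begin{proof}[Proof of Theorem~\ref{t2}]
Item (a) follows from Theorem~\ref{t1}, as $n_N=O(N^{d-1})$.

(b) Proposition~\ref{probin} gives $\E=\E^\mu$ with $\mu\le\alpha\sigma$. By Lemma~\ref{repl} applied to $\chi_N-\mathbf 1_\Lambda$, the slow bonds contribute $\alpha\sigma(\T^d)+o(1)$ to $\E_N(\chi_N)$. So $\mu(\T^d)\ge\alpha\sigma(\T^d)$, and $\mu=\alpha\sigma$. Different measures give different forms, which proves the second assertion.

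(c) First take $\kappa=d^{-1/2}$. By the first claim of Lemma~\ref{good}, a ball of fixed radius $r<\delta$ contains at most $C(d)(rN)^{d-1}$ near sites for large $N$. The good bonds thus contribute to $\sigma$ a measure on $K$ which gives mass at most $C(d)r^{d-1}$ to such balls. Such a measure is at most $C(d)S$. Letting $\eps\to0$, we get $\sigma\le C(d)S$.

Let $\sigma^j_N$ be the part of $\sigma_N$ coming from bonds parallel to $e_j$, and assume that $\sigma^j_N\to\sigma^j$. Let $\vartheta^j_N$ be its signed version, in which a bond counts positively if it leads from $\Lambda$ to $\Lambda^\complement$ in the direction $e_j$, and negatively otherwise. Summation by parts gives $\int\varphi\,d\vartheta^j_N\to\int_\Lambda\p_j\varphi$ for smooth $\varphi$. Hence $\vartheta^j_N\to\zeta_jS$ and $\sigma^j\ge|\zeta_j|S$.

Now take any $\kappa$, and let $K^\pm=\{z\in K:\pm\zeta_j(z)\ge2\kappa\}$. In a fixed neighborhood of $K^\pm$, the direction $\pm e_j$ is admissible for every near site, so all good bonds parallel to $e_j$ have sign $\pm$. Therefore $(\sigma^j-|\zeta_j|S)(K^\pm)\le2C_\kappa\eps$. Letting $\eps\to0$ and then $\kappa\to0$, we conclude that $\sigma^j=|\zeta_j|S$ on $\{\zeta_j\ne0\}$.

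(d) Choose inductively powers of two $N_1<N_2<\cdots$ and finite unions of open intervals $O_k\subset\T$ as follows. Take $N_k$ so large that $O_1\cup\dots\cup O_{k-1}$ contains at most one tenth of the points of each of the grids of mesh $1/N_k$ and $2/N_k$. Then take $O_k$ of length less than $2^{-k}/20$, containing the odd multiples of $1/N_k$ and none of the even ones.

Let $g\in C^\infty(\T)$ satisfy $0\le g<1/4$, $\{g>0\}=\bigcup_kO_k$ and $\int|g'|\le1/10$. Put
\[
\Lambda=\{x\in\T^d: g(x_1)\le x_d\le1/2\}.
\]
There are $2N^{d-1}$ slow bonds parallel to $e_d$, and all the others are parallel to $e_1$.

Let $N=N_k$. On each lattice line parallel to $e_1$ in the layer $x_d=0$, all odd sites lie outside $\Lambda$, and at least $N/2-N/10$ even sites lie in $\Lambda$. So $n_N\ge(2+\frac45)N^{d-1}$.

Let $N=N_k/2$. Then $g$ is positive at no more than $N/10$ grid points. Between the columns over $x_1$ and $x_1+1/N$ there are at most $N|g(x_1+1/N)-g(x_1)|+1$ slow bonds, and there are none if $g$ vanishes at both points. So $n_N\le(2+\frac3{10})N^{d-1}$. Hence the total mass of $\sigma_N$ does not converge.
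\end{proof}

The construction in (d) is local, so it can also be performed on a flat face of a smooth convex body.

\subsection{Fractal membranes}

\begin{proof}[Proof of Theorem~\ref{t3}]
By Definition~\ref{dfrac}(i), a ball of radius $r\ge1/N$ contains at most $C(rN)^D$ slow bonds. The case $\beta>\beta_c$ thus follows from Theorem~\ref{t1}(b).

Let $\beta=\beta_c$. Proposition~\ref{probin} gives $\E=\E^\mu$, with $\mu(B(z,r))\le C\alpha r^D$. Apply Lemma~\ref{resist} to $\chi_N$. The left side tends to one, so $\mu(B(z,2Cr))\ge \alpha r^D/C'$ for all $z\in\p\Lambda$ and all small $r$. The density theorems for Hausdorff measures turn these two bounds into the stated ones.

Let $\beta<\beta_c$, and let $u_N\to u$ have bounded energy, with $m_N[u_N]\to m$. Tile $\T^d$ by cubes $q$ of small side $r$ and centers $x_q$. If $\dist(q,\p\Lambda)>r$, let $A_q$ be the ball inscribed in $q$. Otherwise let $A_q=A^-(z,r)$, where $z\in\p\Lambda$ is closest to $q$. Letting $N\to\infty$ in \eqref{chain} and in Lemma~\ref{resist}, we get for adjacent cubes
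\[
r^{d-2}(u_{A_q}-u_{A_{q'}})^2\le C\,m(B(x_q,Cr)).
\]
The sum of the right side over $q$ is bounded uniformly in $r$. So the step functions with values $u_{A_q}$ have bounded discrete Dirichlet energy on the whole torus. As $r\to0$ they converge to $u$ in $L^2_{\rm loc}(\Omega)$. Hence $u\in H^1(\T^d)$, and $\E=\Eh$.
\end{proof}

\section{A membrane with two phase transitions}\label{s6}

In this section $\Lambda$ is given by \eqref{graph} and $\E$ is a limit form. Since $\lambda_n\le Ln$ and $n^{-1}\log(1/\ell_n)\to\infty$, for every fixed $C$ we have
\begin{equation}\label{slowgrowth}
C^n\lambda_{n+1}=\ell_n^{-o(1)}.
\end{equation}
Moreover $\lambda_{n+1}\le2\lambda_n$, and $\lambda_n=L$ for infinitely many $n$.

The intervals $[k\ell_n,(k+1)\ell_n]$ will be called \emph{legs} of generation $n$. Let $f_n$ be the $n$-th partial sum in \eqref{graph}. Summing geometric series, we obtain for large $L$:
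\begin{itemize}
\item $|f(x)-f(x')|\le3|x-x'|^\gamma$, and so $n_N\le CN^{2-\gamma}$;
\item $0\le f-f_n\le a_n/100$ and $a_{n+1}\le a_n/100$;
\item on each leg of generation $n$, $f_n$ is affine, and the modulus of its slope is between $0.99\,a_n/\ell_n$ and $1.01\,a_n/\ell_n$.
\end{itemize}
For a leg $P$ of generation $n$, let $c_P$ be the value of $f_n$ at its midpoint, and let $W_P=[c_P-a_n/4,c_P+a_n/4]$. Then $f$ is below $W_P$ on one outer tenth of $P$ and above $W_P$ on the other. We write $i(N)$ for the last generation with $\ell_{i(N)}\ge10/N$. By \eqref{slowgrowth}, $\ell_{i(N)}=N^{-1+o(1)}$.

\subsection{Absence of jumps}

\begin{lemma}\label{nojump}
If $\beta<2-\gamma$, then $\dom\E\subset\V$.
\end{lemma}

\begin{proof}
Let $u_N\to u$ have bounded energy, and consider one of the two graphs forming $\p\Lambda$. Let $\Delta_k$ be the increment of $u_N$ over the vertical bond crossing it in column $k$. Let $\epsilon_k$ be the energy of the bonds in or between columns $k$ and $k+1$.

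Within $h=CN^{1-\gamma}$ rows of the graph, these columns are joined by a fast bond above it and by a fast bond below it. The Cauchy--Schwarz inequality along the columns gives $(\Delta_k-\Delta_{k+1})^2\le Ch\epsilon_k$. If $p\ge1$ horizontal bonds between the two columns cross the graph, one of them satisfies $(\nabla_eu_N)^2\le N^\beta\epsilon_k/(\alpha p)$. Going through this bond we get
\[
\Delta_k^2\le C(h+N^\beta/p)\,\epsilon_k .
\]
A leg of generation $i(N)$ contains $N^{o(1)}$ columns, and $f$ changes by at least $N^{-\gamma}/2$ from the first to the last. So some consecutive pair in the leg has $p\ge N^{1-\gamma-o(1)}$. Comparing every column of the leg with that pair and summing over the legs,
\[
\frac1N\sum_k\Delta_k^2\le N^{o(1)}\big(N^{-\gamma}+N^{\beta+\gamma-2}\big)\,\E_N(u_N)\to0 .
\]
The slow part of the vertical discrete derivative thus vanishes in $L^1$, while its fast part is bounded in $L^2$. Hence $u\in\V$.
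\end{proof}

\subsection{Interpolation}
For an interval $I\subset\T$, let $R_I=f(I)\cup(f(I)-\frac12)$ be the set of heights of the membrane over $I$. Let $Z_\ell$ be the set of points within vertical distance $20\ell^\gamma$ of $\p\Lambda$.

\begin{lemma}\label{interp}
Let $u\in\V$ be bounded, and let $\ell\to0$ along the sequence $\ell_n$. There are partitions of $\T$ into intervals $I=[x_I,x_I']$ with $\ell\le|I|\le3\ell$, and decompositions
\[
u(x_I',\cdot)-u(x_I,\cdot)=A_I+B_I\quad\text{in }H^1(\T),
\]
with the following properties. The function $B_I$ has compact support in the interior of $R_I$, and $|B_I|\le2\|u\|_\infty$. The function $u_\ell\in H^1(\T^2)$ which interpolates $u$ linearly in $x$ on each $I\times\T$ converges to $u$ in $L^2$. Finally,
\begin{equation}\label{AB}
\|\p_yu_\ell\|^2+\frac1\ell\sum_I\|A_I\|^2\le CQ(u),\qquad \ell\sum_I\|B_I'\|^2\to0 .
\end{equation}
\end{lemma}

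\begin{proof}
In each interval $[2k\ell,(2k+1)\ell]$ choose a partition point at which both $\int|\p_yu|^2dy$ and $\int\mathbf 1_{Z_\ell}|\p_yu|^2dy$ are at most three times their means over that interval. This gives the bound on $\p_yu_\ell$. Put $G=u(x_I',\cdot)-u(x_I,\cdot)$. Avoiding a null set of partition points, we have
\begin{equation}\label{offrange}
G(y)^2\le3\ell\int_I|\p_xu(x,y)|^2\,dx\quad\text{for almost every }y\notin R_I .
\end{equation}
For the same $y$, $\int_I(u_\ell-u)^2dx\le C\ell^2\int_I|\p_xu|^2dx$. The remaining horizontal segments lie in $Z_\ell$, whose area tends to zero. So $u_\ell\to u$ in $L^2$.

Let $\psi(y)=\min\{1,(\dist(y,R_I^\complement)/\ell-1)_+\}$, $B_I=\psi G$ and $A_I=(1-\psi)G$. Let $R_I^+$ be the $2\ell$-neighborhood of $R_I$, so that $I\times R_I^+\subset Z_\ell$. Each $y\in R_I$ with $\psi(y)<1$ is moved out of $R_I$ by a shift of $\pm2\ell$. Hence, by \eqref{offrange},
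\[
\int_{R_I\cap\{\psi<1\}}G^2\le C\ell\int_{(I\times\T)\cap Z_\ell\cap\Omega}|\p_xu|^2+C\ell^2\int_{R_I^+}(G')^2 .
\]
Together with \eqref{offrange} and $|\psi'|\le1/\ell$, this gives the bound on $A_I$, and also $\ell\sum_I\|B_I'\|^2\le C\int_{Z_\ell\cap\Omega}|\nabla u|^2\to0$.
\end{proof}

\subsection{Staircases}
The next lemma moves a horizontal increment onto the membrane, where it costs nothing. Recall the space $\G$ of Lemma~\ref{basic}.

\begin{lemma}\label{stair}
Assume $\gamma<2/3$ and $\beta>\gamma$. Let $Y=[y_0-\delta,y_0+\delta]$, where $8\delta<a_1$ and $[y_0-2\delta,y_0+2\delta]\subset R_I$. Let $n$ be the last index with $a_n>8\delta$. For every $b\in H^1_0(Y)$ there is $w\in\G$, vanishing outside $I\times Y$, such that $|w(x,y)|\le|b(y)|$ and
\[
\p_xw=-\frac{b(y)}{|I|}\ \text{ on }\Omega\cap(I\times Y),\qquad\int_\Omega|\p_yw|^2\le C\big(|I|+\ell_n\lambda_{n+1}^{12}\big)\|b'\|^2 .
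\]
\end{lemma}

\begin{proof}
The function $w$ will depend linearly on $b$, and $\G$ is closed. So we may assume that $b$ is smooth with compact support in the interior of $Y$. We treat the upper graph, the lower one being identical. Write $\lambda=\lambda_{n+1}$.

\emph{Step 1: weights.} Let $J\subset I$ be an interval on which $f$ goes from one end of $[y_0-2\delta,y_0+2\delta]$ to the other without leaving it. Then $J$ contains no leg of generation $n$, so $|J|\le2\ell_n$. Fix a smooth $\varphi$ with values in $[0,1]$, supported in $(-\frac14,\frac14)$ and equal to one on $[-\frac18,\frac18]$. For a leg $P$ of generation $i$, put $\varphi_P(y)=\varphi((y-c_P)/a_i)$.

Consider the legs of generation $i_0=n+2$ contained in $J$. There are at most $4\lambda^2$ of them. We have $a_{i_0}\le\delta/10$, and consecutive values $c_P$ differ by at most $1.01\,a_{i_0}L^{\gamma-1}\le a_{i_0}/8$. Therefore $\sum_P\varphi_P\ge1$ on $Y$. Define $p_P=\varphi_P/\sum_{P''}\varphi_{P''}$ on $Y$.

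If $p_P$ is defined for a leg $P$ of generation $i$, and $P'\subset P$ has generation $i+1$, put
\[
p_{P'}=p_P\,\psi_{P'},\qquad\psi_{P'}=\varphi_{P'}\Big/\sum_{P''\subset P}\varphi_{P''},
\]
where the sum runs over generation $i+1$. The values $c_{P''}$ form an arithmetic progression, of step comparable to $a_{i+1}\lambda_{i+1}^{\gamma-1}$, which extends beyond $c_P\pm0.4\,a_i$. On $W_P$, both the denominator and its number of nonzero terms are thus comparable to $\lambda_{i+1}^{1-\gamma}$. So $\sup_{W_P}\psi_{P'}+a_{i+1}\sup_{W_P}|\psi_{P'}'|\le C_0\lambda_{i+1}^{\gamma-1}$, with an absolute constant $C_0$. By induction, the weights of generation $i$ add up to one on $Y$, each $p_P$ is supported in $W_P$, and
\[
\|p_P\|_\infty+a_i\|p_P'\|_\infty\le\omega_i:=C\lambda^2C_0^{\,i-i_0}(\ell_i/\ell_{i_0})^{1-\gamma}.
\]

\emph{Step 2: the limit function.} For $y\in W_P$, let $T_P(x,y)$ be $0$ to the left of $P$ and $1$ to its right. For $x\in P$, let it be $\mathbf 1_\Lambda$ or $\mathbf 1_{\Lambda^\complement}$, whichever equals $0$ on the first tenth of $P$ and $1$ on the last. Then $T_P$ is locally constant off the graph. On $I\times Y$ define
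\[
\Theta_i(x,y)=\sum_{P\text{ of generation }i}p_P(y)\,T_P(x,y)\in[0,1].
\]
This function is $0$ to the left of $J$ and $1$ to its right, and $\p_x\Theta_i=0$ on $\Omega$.

If $x$ lies in a leg $P$ of generation $i$, only $P$ and its sublegs contribute to $\Theta_{i+1}-\Theta_i$. This difference vanishes for $y\notin W_P$ and is bounded by $\omega_i$. Off the graph, its derivative in $y$ is bounded by $C\omega_i/a_{i+1}$. So for every $x$, with derivatives taken off the graph,
\begin{equation}\label{column}
\int_Y|\p_y(\Theta_{i+1}-\Theta_i)|^2\,dy\le Ct_i^2,\qquad t_i^2:=\frac{\omega_i^2a_i}{a_{i+1}^2}.
\end{equation}
Since $\gamma<2/3$, for large $L$ we have
\[
t_{i+1}^2/t_i^2=C_0^2\lambda_{i+1}^{\gamma-2}\lambda_{i+2}^{2\gamma}\le4C_0^2L^{3\gamma-2}\le1/4 .
\]
From $a_{i_0}^{-1}\le C\lambda^2/\delta$ we get $t_{i_0}^2\le C\lambda^8/\delta$ and $|\p_y\Theta_{i_0}|\le C\lambda^6/\delta$. Hence $\Theta_i$ converges, uniformly and in $H^1$ off the graph, to a function $\Theta$ with $\iint|\p_y\Theta|^2\le C|J|\lambda^{12}/\delta$.

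Let $\theta$ be the affine function going from $0$ to $1$ on $I$. Put $w=b(y)(\Theta-\theta(x))$ on $I\times Y$ and $w=0$ elsewhere. As $\|b\|_\infty^2\le2\delta\|b'\|^2$, the function $w$ satisfies the stated bounds.

\emph{Step 3: the lattice.} It remains to show that $w\in\G$. Define $w_i$ like $w$, with $\Theta_i$ in place of $\Theta$. The restrictions of $w_{i(N)}$ to the lattice converge to $w$ in $L^2$. In this step constants may depend on $b$, $I$ and $Y$.

For $i\le i(N)$, no term $p_PT_P$ of generation $i$ changes across a fast horizontal bond. This is clear when both endpoints, or neither, lie over $P$. Otherwise one of them lies over an outer tenth of $P$, where $T_P$ has the same value as outside. A fast vertical bond lies entirely in $\Lambda$ or in $\Lambda^\complement$, so the increment along it is the integral of the derivative in $y$. By \eqref{column}, the energy of $w_{i+1}-w_i$ on the fast bonds is therefore at most $C(t_i+\omega_i)^2$ for $i<i(N)$. For fixed $k$, the energy of $w_k$ on the fast bonds is at most $Q(w_k)+o(1)$, by Riemann sums. Using the triangle inequality and letting $k\to\infty$, we find that the fast bonds contribute at most $Q(w)+o(1)$ to $\E_N(w_{i(N)})$.

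By \eqref{slowgrowth}, $\omega_{i(N)}=N^{\gamma-1+o(1)}$, and off the graph $|\nabla w_{i(N)}|\le N^{o(1)}\max\{1,N^{2\gamma-1}\}$. At most two of the functions $T_P$ change across a given bond. So every increment over a slow bond is at most $N^{\gamma-1+o(1)}$, and the slow bonds contribute at most
\[
\alpha N^{-\beta}\,n_N\,N^{2\gamma-2+o(1)}\le N^{\gamma-\beta+o(1)}\to0 .
\]
Hence $\E(w)\le Q(w)$, that is, $w\in\G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t4}]
The ranges $\beta<\gamma$ and $\beta>2-\gamma$ are covered by Theorem~\ref{t1}. Let $\beta<2-\gamma$, so that $\dom\E\subset\V$ by Lemma~\ref{nojump}. Bounded functions are dense in $\V$, by truncation. Fix a bounded $u\in\V$ and apply Lemma~\ref{interp}. On $I\times\T$ we have $\p_xu_\ell=(A_I+B_I)/|I|$.

Suppose that $\gamma\ge2/3$. By \eqref{AB}, the part of $\p_xu_\ell$ coming from the $A_I$ is bounded in $L^2$. Since $|R_I|\le C\ell^\gamma$, the other part has $L^1$ norm
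\[
\sum_I\int|B_I|\le C\ell^{3\gamma/2}\sum_I\|B_I'\|\le C\ell^{3\gamma/2-1}\Big(\ell\sum_I\|B_I'\|^2\Big)^{1/2}\to0 .
\]
So $u\in H^1(\T^2)$. Thus $\V=H^1(\T^2)$, which proves (b).

Suppose now that $\gamma<2/3$ and $\beta>\gamma$. Take $\ell=\ell_m$, where $m\to\infty$ along the indices with $\lambda_m=L$. A Whitney partition of unity on the interior of $R_I$ writes $B_I$ as a finite sum of functions $b_k\in H^1_0(Y_k)$. The intervals $Y_k$ have bounded overlap, their doubles lie in $R_I$, and their lengths are comparable to their distances to $R_I^\complement$. We have $\sum_k|b_k|=|B_I|$ and, by Hardy's inequality, $\sum_k\|b_k'\|^2\le C\|B_I'\|^2$.

Since $|f(I)|\le9a_m$, the index $n$ which Lemma~\ref{stair} attaches to $Y_k$ is at least $m-1$. For $L\ge2^{12}$ the sequence $\ell_n\lambda_{n+1}^{12}$ is nonincreasing, so $\ell_n\lambda_{n+1}^{12}\le L^{13}\ell$. Let $w_\ell\in\G$ be the sum, over $I$ and $k$, of the functions given by that lemma. It is bounded by $2\|u\|_\infty$ and supported in $Z_\ell$, so it tends to zero in $L^2$. Moreover
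\[
\p_x(u_\ell+w_\ell)=\frac{A_I}{|I|}\ \text{ on }\Omega\cap(I\times\T),\qquad\int_\Omega|\p_yw_\ell|^2\le C\ell\sum_I\|B_I'\|^2 .
\]
By \eqref{AB}, the functions $u_\ell+w_\ell\in\G$ are bounded in $H^1(\Omega)$, and they converge to $u$ in $L^2$. A closed subspace is weakly closed, so $u\in\G$. Hence $\V\subset\G\subset\dom\E\subset\V$, which means that $\E=\Es$.

Finally, $\mathbf 1_\Lambda\in H^1(\Omega)\setminus\V$. If $b\neq0$, the function $w$ of Lemma~\ref{stair} belongs to $\V$ but not to $H^1(\T^2)$, because the integral of $\mathbf 1_\Omega\p_xw$ over the horizontal circle at height $y$ is $-b(y)$.
\end{proof}

\subsection{Optimality in Theorem~\ref{t1}}\label{sopt}
By the remark on products in Section~\ref{s3}, it is enough to consider $d=2$ and $D\in(1,2)$. For the membrane \eqref{graph} with $\gamma=2-D$, Lemma~\ref{nojump} shows that no limit form equals $\En$ when $\beta<D$.

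For the other bound, choose $\gamma<2/3$ such that $s=(D-1)/(1-\gamma)<1$. Let $g:[0,1]\to[0,1]$ be the Cantor function of a self-similar Cantor set of dimension $s$, and replace $f$ by $f\circ g$ in the definition of $\Lambda$. The function $g$ is $s$-H\"older, and it is constant on all but $O(N^s)$ intervals of the grid. So the new membrane meets $O(N+N^{s+1-s\gamma})=O(N^D)$ lattice squares.

Take $I=[0,1]$, any $Y$ as in Lemma~\ref{stair} and a smooth $b\ne0$ with compact support in its interior. Restrict to the lattice the function
\[
b(y)\big(\Theta_i(g(x),y)-x\big),
\]
where $i$ is the last generation with $\ell_i\ge CN^{-s}$. For large $C$, the images under $g$ of neighboring columns are within $\ell_i/10$ of each other. As in Step 3, $\Theta_i(g(x),y)$ then does not change across fast horizontal bonds. Since \eqref{column} holds on every column, the energy on the fast bonds is bounded. The increments over slow bonds are at most $N^{-s(1-\gamma)+o(1)}=N^{1-D+o(1)}$, so their energy is at most $N^{2-D-\beta+o(1)}$.

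For $\beta>2-D$, every limit form is therefore finite at $b(y)(\Theta(g(x),y)-x)$. The horizontal derivative of this function on $\Omega$ is $-b(y)$, so it is not in $H^1(\T^2)$. No limit form equals $\Eh$. By Theorem~\ref{t1}(a), the upper box dimension of this membrane is exactly $D$. This completes the proof of Theorem~\ref{t1}.\qed

\section{Uniqueness of weak solutions}\label{s7}

\begin{proposition}\label{puniq}
The Neumann problem has a unique weak solution for every profile $\rho_0$ if and only if \eqref{U} holds.
\end{proposition}

\begin{proof}
The semigroup of $\En$ always provides a weak solution. Assume \eqref{U}, let $\rho$ be the difference of two weak solutions, and put $F_t=\int_0^t\rho_s\,ds$. By density, $\<\rho_t,H\>+Q(F_t,H)=0$ for all $H\in H^1(\Omega)$. Taking $H=F_t$ gives $\frac d{dt}\|F_t\|^2\le0$, so $\rho=0$.

If \eqref{U} fails, the closure of $\C$ is a proper subspace of $H^1(\Omega)$. The restriction of $Q$ to it is again a Dirichlet form, because $\C$ is stable under composition with smooth functions. Its semigroup also produces bounded weak solutions, and it differs from the semigroup of $\En$.
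\end{proof}

\appendix
\section{Auxiliary results}

\begin{theorem}[{\cite[Chapters 6, 8 and 11]{dalmaso}}]\label{A1}
Every sequence of quadratic forms with values in $[0,\infty]$ on a separable Hilbert space has a $\Gamma$-convergent subsequence. The limit is a lower semicontinuous, hence closed, quadratic form.
\end{theorem}

\begin{theorem}[{\cite[Sections 2.13, 3.5 and 3.11]{afp}}, \cite{acmm}]\label{A2}
Let $\Lambda$ have finite perimeter.
\begin{enumerate}[(a)]
\item The distributional gradient of $\mathbf 1_\Lambda$ is $-\zeta S$. Up to an $S$-null set, $\p^*\Lambda$ is a countable disjoint union of compact subsets of $C^1$ hypersurfaces, on each of which $\zeta$ is a continuous normal.
\item The Minkowski content of a finite union of compact subsets of Lipschitz images of $\mathbb R^{d-1}$ equals its $\Haus^{d-1}$ measure.
\item Let $v$ be a unit vector. For $S$-almost every $z$ with $v\cdot\zeta(z)>0$, the function $t\mapsto\mathbf 1_\Lambda(z+tv)$ has essential limit $1$ at $0^-$ and $0$ at $0^+$.
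\end{enumerate}
Moreover, Lipschitz domains and planar regions bounded by a rectifiable Jordan curve have perimeter $\Haus^{d-1}(\p\Lambda)$.
\end{theorem}

\begin{theorem}\label{A3}
The restrictions of smooth functions on $\mathbb R^d$ are dense in $H^1(O)$ if the domain $O$ is locally the region below a continuous graph \cite[Chapter III]{adams}, if it is the interior of a planar Jordan curve \cite{lewis}, or if it is locally uniform \cite{jones}. The last case includes the domains satisfying the corkscrew and Harnack chain conditions.
\end{theorem}

Condition \eqref{U} follows by applying Theorem~\ref{A3} to both sides of the membrane. For the outer side of a Jordan curve, apply it after a cutoff and an inversion.

\begin{thebibliography}{99}
\bibitem{adams} R. A. Adams. \emph{Sobolev Spaces}. Academic Press, 1975.
\bibitem{acmm} L. Ambrosio, V. Caselles, S. Masnou and J.-M. Morel. Connected components of sets of finite perimeter and applications to image processing. \emph{J. Eur. Math. Soc.} 3, 2001.
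\bibitem{afp} L. Ambrosio, N. Fusco and D. Pallara. \emph{Functions of Bounded Variation and Free Discontinuity Problems}. Oxford University Press, 2000.
\bibitem{bgr} C. Bardos, D. Grebenkov and A. Rozanova-Pierrat. Short time heat diffusion in compact domains with discontinuous transmission boundary conditions. arXiv:1509.02095.
\bibitem{bc} K. Burdzy and Z.-Q. Chen. Reflecting random walk in fractal domains. \emph{Ann. Probab.} 41, 2013.
\bibitem{cd} R. Capitanelli and M. D'Ovidio. Skew Brownian diffusions across Koch interfaces. arXiv:1412.7385.
\bibitem{cm} D. Cioranescu and F. Murat. A strange term coming from nowhere. In \emph{Topics in the Mathematical Modelling of Composite Materials}. Birkh\"auser, 1997.
\bibitem{dalmaso} G. Dal Maso. \emph{An Introduction to $\Gamma$-Convergence}. Birkh\"auser, 1993.
\bibitem{dfz} G. Dal Maso, G. Franzina and D. Zucco. Transmission conditions obtained by homogenisation. arXiv:1805.01736.
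\bibitem{dps} L. Dello Schiavo, L. Portinale and F. Sau. Scaling limits of random walks, harmonic profiles, and stationary non-equilibrium states in Lipschitz domains. arXiv:2112.14196.
\bibitem{dm} C. Doherty and J. Miller. On the Sobolev removability of the graph of one-dimensional Brownian motion. arXiv:2312.07270.
\bibitem{efps} D. Erhard, T. Franco, E. Pimenta and D. Schmid. A functional CLT for a random walk in the presence of a semipermeable membrane. arXiv:2612.21324.
\bibitem{fag} A. Faggionato. Hydrodynamic limit of symmetric exclusion processes in inhomogeneous media. arXiv:1003.5521.
\bibitem{fgn} T. Franco, P. Gon\c calves and A. Neumann. Hydrodynamical behavior of symmetric exclusion with slow bonds. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 49, 2013.
\bibitem{fl} T. Franco and C. Landim. Hydrodynamic limit of gradient exclusion processes with conductances. \emph{Arch. Ration. Mech. Anal.} 195, 2010.
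\bibitem{fnv} T. Franco, A. Neumann and G. Valle. Hydrodynamic limit for a type of exclusion processes with slow bonds in dimension $\ge2$. arXiv:1005.3079.
\bibitem{ft} T. Franco and M. Tavares. Hydrodynamic limit for the SSEP with a slow membrane. arXiv:1809.07911, September 2018.
\bibitem{jara} M. Jara. Hydrodynamic limit of the exclusion process in inhomogeneous media. arXiv:0908.4120.
\bibitem{jk} D. Jerison and C. Kenig. Boundary behavior of harmonic functions in non-tangentially accessible domains. \emph{Adv. Math.} 46, 1982.
\bibitem{jones} P. W. Jones. Quasiconformal mappings and extendability of functions in Sobolev spaces. \emph{Acta Math.} 147, 1981.
\bibitem{kl} C. Kipnis and C. Landim. \emph{Scaling Limits of Interacting Particle Systems}. Springer, 1999.
\bibitem{lewis} J. L. Lewis. Approximation of Sobolev functions in Jordan domains. \emph{Ark. Mat.} 25, 1987.
\bibitem{liu} H. Liu. Conformal non-removability of the Brownian graph. arXiv:2610.00798.
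\bibitem{tecu} N. Tecu. Removability of H\"older graphs for continuous Sobolev functions. arXiv:1006.2152.
\end{thebibliography}

\end{document}
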